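\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{examples}[subsection]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Biinvariant metrics on hyperbolic groups]
{Computing biinvariant word metrics on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every biinvariant word metric on a hyperbolic group is
computable in polynomial time. The reason is geometric: a word of length
$n$ can be made trivial by inserting the least possible number of
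conjugates of generators, with all conjugators of length $O(\log n)$.
We show that the cancelation formula for the norm on a free group has an
asymptotic form valid in every hyperbolic group, and we deduce that the
growth rate of every cyclic subgroup is computable. In contrast, the group
$\B F_2\times\B Z$ has a biinvariant word metric which is NP-hard to compute.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper is about finding the exact value of a conjugation invariant word
norm. We begin with the definitions. Suppose that a group $G$ is normally
generated by a finite symmetric set $S$, with $1\notin S$. For $g\in G$ put
$$
\|g\|:=\min\left\{k\ \middle|\
g=x_1s_1x_1^{-1}\cdots x_ks_kx_k^{-1},\ s_i\in S,\ x_i\in G\right\}.
$$
The distance $\|g^{-1}h\|$ is preserved by left and by right translations.
It is the {\em biinvariant word metric} associated with $S$. The reflection
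length on a Coxeter group is a classical example.

The definition puts no bound on the conjugators $x_i$, so it does not tell
us how to find $\|g\|$. Brandenbursky, Gal, K\k{e}dra and Marcinkowski
\cite{BGKM} gave a cubic time algorithm for a free group with its standard
basis. It rests on a {\em cancelation formula}: the norm of a word is the
least number of letters whose removal leaves a trivial word. Related
formulas and algorithms are due to Jiang \cite{Ji}, Ivanov \cite{Iv} and
Riley \cite{Ri}, and the underlying recursion is the one used for RNA
folding \cite{NJ}. The same formula holds for standard generators of Coxeter
groups \cite{Dy} and of right angled Artin groups \cite[Erratum]{BGKM},
where it leads to exponential time algorithms. The authors of \cite{BGKM}
point out the lack of an evident method for other groups.

For a hyperbolic group the inequality $\|g\|\leq k$ is decidable, because it
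amounts to finitely many quadratic equations; see \cite{Ol89,GL,DG}. This
does not give an efficient algorithm. Both the number and the size of the
equations grow with $k$, and solving quadratic equations in a noncyclic
torsion free hyperbolic group is NP-complete \cite{KMTV}.

Below, words are written in a fixed finite generating set of $G$, and $|w|$
is the length of a word $w$. The constants and the algorithms depend on
$G$, on $S$ and on this generating set.

\subsection*{The algorithm}
Our main result is proved in Section \ref{S:algorithm}.

\begin{theorem}\label{T:main}
Let $G$ be a hyperbolic group and let $S$ be any finite symmetric set which
normally generates $G$. There is an algorithm which, given a word $w$,
computes $\|w\|$ and a shortest factorization of $w$ into conjugates of
elements of $S$, in time polynomial in $|w|$.
\end{theorem}

\begin{examples}
The theorem allows torsion. It applies to:
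\begin{enumerate}
\item fundamental groups of closed surfaces of genus at least two and, more
generally, cocompact lattices in rank one simple Lie groups with finite
center;
\item the reflection length on a word hyperbolic Coxeter group;
\item the torsion length on a hyperbolic group generated by elements of
finite order, since these elements form finitely many conjugacy classes.
\end{enumerate}
\end{examples}

\subsection*{Short conjugators}
Removing a letter $s$ from a word has the same effect as inserting $s^{-1}$
next to it. The following result is therefore a substitute for the
cancelation formula. It is the geometric content of Theorem~\ref{T:main}.

\begin{theorem}\label{T:insertion}
Let $G$ and $S$ be as in Theorem \ref{T:main}. There is a constant $C$ such
that every word $w$ can be turned into a word representing the identity by
inserting, between its letters or at its ends, exactly $\|w\|$ words
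$$
psp^{-1},\qquad\text{where } s\in S \text{ and } |p|\leq C\log(|w|+1).
$$
\end{theorem}

To prove it we draw a factorization of $w$ as a van Kampen diagram with
$\|w\|$ holes. The main step is to show that the area of such a diagram can
be made {\em linear} in $|w|$, however many holes there are
(Proposition~\ref{P:linear}). Every subdiagram of an optimal diagram is
again optimal. The linear bound thus holds for all subdiagrams, and this
forces every hole to be logarithmically close to the boundary.

\subsection*{The cancelation formula and cyclic subgroups}
A partition of $\{1,\dots,n\}$ is {\em noncrossing} if there are no
$i<j<k<l$ with $i,k$ in one block and $j,l$ in another. If $w$ has length
$n$ and $B$ is a block, let $w_B$ be the word formed by the letters of $w$
whose positions lie in $B$. Define
$$
|w|_M:=\min\sum_B\|w_B\|,
$$
where the minimum runs over noncrossing partitions with blocks of size at
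most $M$. In this notation the cancelation formula for a free group reads
$\|w\|=|w|_2$.

\begin{theorem}\label{T:blocks}
Let $G$ and $S$ be as in Theorem \ref{T:main}. There is a constant $C$ such
that for all words $w$ and all $M\geq 1$ we have
$$
\|w\|\ \leq\ |w|_M\ \leq\ \|w\|+\frac{C|w|}{\sqrt M}.
$$
\end{theorem}

The growth rate of the cyclic subgroup generated by $g$ is the {\em stable
norm} $\tau(g):=\lim_n\|g^n\|/n$. For hyperbolic groups, the bq-dichotomy of
\cite{BGKM} says that $\tau(g)>0$ unless $\langle g\rangle$ is bounded.
Jaspars \cite{Ja} proved that $\tau$ is rational and computable on a free
group with its standard basis. Combining his use of context-free languages
with Theorem \ref{T:blocks} we obtain the following.

\begin{theorem}\label{T:stable}
Let $G$ and $S$ be as in Theorem \ref{T:main}. There is an algorithm which,
given $g\in G$ and a rational $\varepsilon>0$, computes $\tau(g)$ with error
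at most $\varepsilon$.
\end{theorem}

\subsection*{Beyond hyperbolic groups}
Unless $\mathrm{P}=\mathrm{NP}$, Theorem \ref{T:main} already fails for the
pure braid group on three strings (Section \ref{S:hard}).

\begin{theorem}\label{T:hard}
The group $\B F_2\times\B Z$ has a finite symmetric generating set for which
computing the conjugation invariant word norm is NP-hard.
\end{theorem}

\begin{remark}
The deepest problem raised in \cite{BGKM} is to understand the biinvariant
geometry of lattices of higher rank. We do not solve it. Our arguments
depend on the linear isoperimetric inequality and say nothing about those
groups.
\end{remark}

\section{Diagrams with holes}\label{S:diagrams}

Until Section \ref{S:hard} the group $G$ is hyperbolic. We refer to
\cite[Part III]{BH} for the standard facts about such groups. Fix a finite
symmetric generating set $X\supset S\cup\{1\}$, so large that $G$ is defined
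by the relations of length at most three among the elements of $X$.
Rewriting words in another finite generating set changes their lengths by a
bounded factor, so we shall use $X$ as the alphabet. We write $d$ for the
ordinary word metric associated with $X$, and we call a word {\em trivial}
if it represents the identity. If $\kappa\geq1$ is an integer bounding the
norms of the elements of $X$, then
$$
\|w\|\leq\kappa|w|.
$$

A {\em diagram} is a finite connected graph embedded in a closed disc and
containing the boundary circle. Loops and multiple edges are allowed. The
oriented edges are labelled by elements of $X$, opposite orientations having
inverse labels. Each face is an open disc, and its {\em label} is the word
read along its boundary walk. We speak of a diagram {\em for} $w$ if $w$ is
read along the circle. Then $w$ is a product of conjugates of the labels of
the faces, and hence
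\begin{equation}\label{Eq:faces}
\|w\|\leq\sum_{\text{faces } f}\|\text{label of }f\|.
\end{equation}

\begin{definition}
A {\em hole} is a face bounded by a single loop labelled by an element of
$S$. A diagram is {\em admissible} if every face is a hole or has trivial
label. It is {\em fine} if, moreover, every face has at most three sides.
\end{definition}

By \eqref{Eq:faces}, an admissible diagram for $w$ has at least $\|w\|$
holes. This number is attained. Indeed, given a factorization of $w$, attach
to the base point of the circle one path labelled $x_i$ for each factor
$x_is_ix_i^{-1}$, with a hole at its end, in such a way that the remaining
face has trivial label.

We use the linear isoperimetric inequality in the following form. {\em There
is an integer $K\geq1$ such that every nonempty trivial word $u$ has a fine
diagram with no holes and at most $K|u|$ faces.} To obtain a diagram in our
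sense from a possibly singular van Kampen diagram, surround it by a collar
of $2|u|$ triangles, using edges labelled $1$.

\subsection*{Geodesic polygons}
The first lemma is a variant of Ol'shanskii's lemmas on long polygons
\cite{Ol93}. We prove it by integrating a cochain, a method of bounding area
from below which goes back to Gersten.

A {\em polygon} is a closed edge path in the Cayley graph, divided into at
least two {\em sides}, each of which is a geodesic or a single edge. A
polygon of length $\sigma$ has $\sigma$ {\em positions}, which are its
vertices counted with multiplicity. A position is {\em far} if it is
interior to a side and its distance from every other side is at least $8K$.

\begin{lemma}\label{L:polygon}
At most half of the positions of a polygon are far.
\end{lemma}

\begin{proof}
Let $\rho=4K$. Choose a maximal family $z_1,\dots,z_N$ of far positions at
pairwise distances at least $2\rho$. Every far position is at distance less
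than $2\rho$ from some $z_j$, and so it lies on the same geodesic side as
$z_j$. Hence there are at most $4\rho N$ far positions.

Let $o_j$ be the initial vertex of the side containing $z_j$, and put
$$
u_j(g)=\max\{0,\rho-d(g,z_j)\},\qquad v_j(g)=d(g,o_j).
$$
To an edge from $g$ to $h$ assign the number
$$
\omega(g,h)=\sum_{j=1}^N\frac{u_j(g)+u_j(h)}{2}\,\bigl(v_j(h)-v_j(g)\bigr)
=-\omega(h,g).
$$
Consider a closed path of length at most three. At most one function $u_j$
is nonzero on its vertices. Up to sign, the sum of $\omega$ along the path
is then the area of the plane triangle whose vertices are the corresponding
values of $(v_j,u_j)$. This triangle lies in a unit square, so its area is
at most $1/2$. Summing over the faces of a fine diagram, we see that the sum
of $\omega$ along the polygon is at most $K\sigma/2$.

We can also evaluate this sum directly. The function $u_j$ vanishes on all
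sides except the one containing $z_j$. That side extends for at least
$2\rho$ in both directions from $z_j$, and $v_j$ increases by one at each of
its steps. The $j$-th summand therefore contributes
$\sum_{t\in\B Z}\max\{0,\rho-|t|\}=\rho^2$. We get $N\rho^2\leq K\sigma/2$,
and so $4\rho N\leq 2K\sigma/\rho=\sigma/2$.
\end{proof}

\subsection*{A linear bound}
We now show that the holes can be joined to the circle by a short forest.
Shortening a system of cuts is the method used in \cite{Ol89} to bound
solutions of quadratic equations. What matters here is that the bound is
linear in the number of holes.

\begin{lemma}\label{L:forest}
There is a constant $C_0$ with the following property. Let $w$ be a word of
length $n\geq2$ and let $k=\|w\|$. Then $w$ has an admissible diagram which
consists of the circle, trees attached to it, and the loops bounding $k$
holes, and whose only other face has boundary length at most $C_0(n+k)$.
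\end{lemma}

\begin{proof}
Among the admissible diagrams for $w$ with $k$ holes choose one with the
fewest edges. Call an edge {\em free} if it neither lies on the circle nor
bounds a hole.

{\it Step 1: the shape of the diagram.}
If a free edge separated two distinct faces, we could delete it and merge
them into one face with trivial label. So every free edge has the same face
on both sides, which means that it is a bridge of the graph. Thus the free
edges form trees, each meeting the circle in one vertex. Apart from the
holes there is exactly one face, which we call $f$. Every leaf off the
circle carries a hole, for otherwise we could delete it.

Cut the trees at the vertices which lie on the circle, carry a hole or are
branch points. We call the resulting paths {\em arcs}. Off the circle there
are at most $k$ vertices with holes and at most $k$ branch points, so there
are at most $2k$ arcs. The label of an arc is a geodesic word. If it were
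not, we could replace the arc by a shorter one or contract it to a point.

The boundary walk of $f$ lifts to a polygon in the Cayley graph. Its sides
are the $n$ edges of the circle, the $k$ loops, and two copies $e^+,e^-$ of
each arc $e$. There are at most $n+5k$ sides. By Lemma \ref{L:polygon} it
suffices to bound by a constant the number of positions on a side $e^+$
which are not far.

Put $c=8K$. Let $x$ be a vertex of $e$ which is at least $c+2$ edges away
from both ends of $e$, and let $x^+\in e^+$ and $x^-\in e^-$ be its two
positions. Suppose that $x^+$ is not far. Then some position $y$ on another
side satisfies $d(x^+,y)\leq c$.

{\it Step 2: the position $y$ lies on $e^-$, at most $c+1$ edges from $x^-$.}
Assume the contrary. Draw a path across $f$ from $x^+$ to $y$. Give it
between $1$ and $c$ edges, and label it by a word representing
$(x^+)^{-1}y$. It divides $f$ into two faces, both with trivial labels.

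Let $e_0\subset e$ be the subpath of length $2c+2$ centered at $x$. By our
assumption $y$ does not lie on the copy of $e_0$ in $e^-$. Hence the whole
of this copy borders the same new face. On the other hand, the two halves of
the copy of $e_0$ in $e^+$ border different new faces. It follows that one
half of $e_0$ separates the two new faces. Its interior vertices have degree
two, and we delete it. The graph stays connected and the two faces merge
into one with trivial label. We have added at most $c$ edges and removed
$c+1$, contradicting minimality.

{\it Step 3: there are few such vertices $x$.}
The positions $x^+$ and $x^-$ divide the boundary walk of $f$ into two
parts. One of them goes around the subtree lying beyond $x$, as seen from
the circle, together with its holes. Let $g_x\in G$ be the element
represented by the label of this part. By Step 2,
$$
d(1,g_x)=d(x^+,x^-)\leq 2c+1.
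$$
Suppose that $g_x=g_{x'}$ for two distinct vertices of $e$, with $x$ closer
to the circle. The part of the walk defining $g_x$ has label $pup^{-1}$,
where $p$ labels the path from $x$ to $x'$ and $u$ represents $g_{x'}$.
Contracting this path replaces $pup^{-1}$ by $u$ in the label of $f$. The
two words represent the same element, so the diagram remains admissible.
This again contradicts minimality.

Let $b$ be the cardinality of the ball of radius $2c+1$ in $(G,d)$. We have
shown that each side has at most $b+2c+4$ positions which are not far.
Therefore the length of the polygon is at most $2(b+2c+4)(n+5k)$.
\end{proof}

\begin{definition}
A fine diagram for $w$ is {\em optimal} if it has $\|w\|$ holes and, subject
to this, the least possible number of faces.
\end{definition}

\begin{proposition}\label{P:linear}
There is a constant $C_1\geq1$ such that every nonempty word $w$ has an
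optimal diagram, and this diagram has at most $C_1|w|$ faces.
\end{proposition}

\begin{proof}
Filling the trivial faces of an admissible diagram with fine diagrams shows
that optimal diagrams exist. For $n=|w|\geq2$, filling the large face in
Lemma \ref{L:forest} gives at most $k+KC_0(n+k)$ faces, and $k\leq\kappa n$.
There are only finitely many words of length one.
\end{proof}

\subsection*{The depth of an optimal diagram}
The {\em depth} of a vertex of a diagram is its distance in the graph from
the circle. For diagrams without holes, the passage from linear area to
logarithmic depth is well known; see \cite{GR}. The same argument works
here because optimality is inherited.

\begin{lemma}\label{L:inherited}
Let $\Delta$ be an optimal diagram and let $L$ be a connected subgraph which
contains the circle. Let $f$ be a face of $L$, with label $u$. Then $f$
contains at most $C_1|u|$ faces of $\Delta$.
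\end{lemma}

\begin{proof}
The part of $\Delta$ in $f$, cut open along the boundary walk of $f$, is a
fine diagram for $u$. If it were not optimal, replacing it by an optimal one
would either lower the number of holes of $\Delta$, or keep that number and
lower the number of faces. Both are impossible. Now apply
Proposition~\ref{P:linear}.
\end{proof}

\begin{proposition}\label{P:depth}
In an optimal diagram for a word of length $n$, every vertex has depth at
most $3C_1\ln(C_1n)+1$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the diagram and let $a_r$ be the number of its faces which
have a vertex of depth greater than $r$. Let $L_r$ consist of the vertices
of depth at most $r$ and of all edges between them. It is connected and it
contains the circle. A face of $\Delta$ which is not counted in $a_r$ is a
face of $L_r$. Call the other faces of $L_r$ {\em deep}. They are tiled by
the $a_r$ counted faces of $\Delta$.

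Each step of the boundary walk of a deep face is a side of a counted face
which has a vertex of depth at most $r$. Any two vertices of a face of
$\Delta$ are equal or adjacent, so this face has no vertex of depth greater
than $r+1$. There are $a_r-a_{r+1}$ counted faces with that property. Thus
the total boundary length of the deep faces is at most $3(a_r-a_{r+1})$, and
Lemma \ref{L:inherited} gives
$$
a_r\leq 3C_1(a_r-a_{r+1}).
$$
Since $a_0\leq C_1n$, we obtain
$$
a_r\leq C_1n\left(1-\frac1{3C_1}\right)^r\leq C_1n\,e^{-r/(3C_1)}.
$$
Hence $a_r=0$ for every integer $r>3C_1\ln(C_1n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:insertion}]
Enlarging $C$ takes care of finitely many words, so let $|w|\geq2$. Take an
optimal diagram for $w$. For each vertex of positive depth choose an edge
leading to a vertex of smaller depth. These edges form a forest, in which
every hole is joined to the circle by a unique path. By
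Proposition~\ref{P:depth} these paths have length $O(\log(|w|+1))$.

Consider the subgraph formed by the circle, these paths and the loops
bounding the holes. Besides the holes it has a single face. This face is
tiled by faces with trivial labels, so its own label is trivial. The label
is $w$ with the walks around the trees inserted at their roots. The walk
around a tree represents the product, over its holes in their planar order,
of the words $psp^{-1}$, where $p$ labels the path to the hole and $s\in S$
labels its loop.
\end{proof}

\section{The algorithm}\label{S:algorithm}

Theorem \ref{T:insertion} leaves only polynomially many words to insert, but
exponentially many ways of inserting them. The next lemma allows us to
search through these ways by dynamic programming. Let $\delta$ be an integer
such that geodesic triangles in the Cayley graph are $\delta$-slim.

\begin{lemma}\label{L:chords}
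Let $x_0,\dots,x_m\in G$ satisfy $d(x_{j-1},x_j)\leq\ell$ for all $j$. Put
$$
\eta=\delta\lceil\log_2m\rceil+\ell,\qquad R\geq 2\eta+\ell.
$$
If $l\geq i+2$ and $d(x_i,x_l)\leq R$, then there is $j$ with $i<j<l$ such
that $d(x_i,x_j)\leq R$ and $d(x_j,x_l)\leq R$.
\end{lemma}

\begin{proof}
If $d(x_i,x_l)\leq R-\ell$, take $j=i+1$. Otherwise $d(x_i,x_l)>2\eta$. Let
$z$ be the midpoint of a geodesic from $x_i$ to $x_l$. Halving the interval
of indices repeatedly, and using slimness each time, we find $j$ with
$i\leq j\leq l$ and $d(z,x_j)\leq\eta$. The distance from $z$ to both $x_i$
and $x_l$ exceeds $\eta$, so $i<j<l$. Both distances in question are at most
$R/2+\eta\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $w=w_1\cdots w_n$, where $n\geq1$. For $0\leq i\leq j\leq n$ write
$w[i,j]=w_{i+1}\cdots w_j$. With $C$ from Theorem \ref{T:insertion} put
$$
D=\lceil C\log(n+1)\rceil,\quad \ell=2D+1,\quad
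R=2\delta\lceil\log_2((\kappa+1)n)\rceil+3\ell.
$$
A {\em state} is a quadruple $(i,j,g,c)$, where $0\leq i\leq j\leq n$, the
element $g\in G$ satisfies $d(1,g)\leq R$, and $c\in\{0,\dots,\kappa n\}$.
Let $\mathcal A$ be the smallest set of states such that:
\begin{enumerate}
\item $(i-1,i,w_i,0)\in\mathcal A$ for $1\leq i\leq n$;
\item $(i,i,psp^{-1},1)\in\mathcal A$ for $0\leq i\leq n$, $s\in S$ and
$|p|\leq D$;
\item if $(i,j,g,c)$ and $(j,l,h,c')$ belong to $\mathcal A$, and
$(i,l,gh,c+c')$ is a state, then it belongs to $\mathcal A$.
\end{enumerate}
The algorithm computes $\mathcal A$ and returns the least $c$ such that
$(0,n,1,c)\in\mathcal A$.

{\it The output is at least $\|w\|$.}
We claim that $\|w[i,j]^{-1}g\|\leq c$ for every $(i,j,g,c)\in\mathcal A$.
This is clear for the states in (1) and (2). It is preserved by (3), because
conjugation invariance implies that
$$
\|(uv)^{-1}gh\|\leq\|u^{-1}g\|+\|v^{-1}h\|.
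$$

{\it The output is at most $\|w\|$.}
By Theorem \ref{T:insertion} there is a trivial product $y_1\cdots y_m$,
with $m=n+\|w\|\leq(\kappa+1)n$, whose factors are the letters of $w$ in
their order and $\|w\|$ inserted words as in (2). Put $x_a=y_1\cdots y_a$,
so that $x_0=x_m=1$ and $d(x_{a-1},x_a)\leq\ell$. Let $i_a$ be the number of
letters of $w$ among the first $a$ factors, and let $c_a=a-i_a$.

We claim that if $a<b$ and $d(x_a,x_b)\leq R$, then
$$
\left(i_a,\ i_b,\ x_a^{-1}x_b,\ c_b-c_a\right)\in\mathcal A.
$$
For $b=a+1$ this is (1) or (2). For $b\geq a+2$ it follows by induction on
$b-a$ from Lemma \ref{L:chords} and (3). Taking $a=0$ and $b=m$ we obtain
$(0,n,1,\|w\|)\in\mathcal A$.

{\it The running time.}
Since $1\in X$, there are at most
$$
N=(n+1)^2(\kappa n+1)|X|^R
$$
states. As $R=O(\log(n+1))$, this number is polynomial in $n$. We represent
group elements by words of length $R$ and compare products of such words by
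Dehn's algorithm. One round of applying (3) to all pairs of known states
takes polynomial time. The set stops growing after at most $N$ rounds.

Finally, record for each state the rule and the states which first produced
it. Unfolding the record of $(0,n,1,\|w\|)$ gives a binary tree with
$n+\|w\|$ leaves, from which we read the inserted words. Moving them to the
front, by conjugating them with prefixes of $w$, expresses $w^{-1}$ as a
product of $\|w\|$ conjugates of elements of $S$. Its inverse is the
required factorization.
\end{proof}

\begin{remark}
The degree of the polynomial given by this proof depends on $G$ and $S$. We
do not know whether it can be chosen independently of them.
\end{remark}

\section{The cancelation formula and cyclic subgroups}\label{S:cyclic}

We need the following form of the planar separator theorem of Lipton and
Tarjan \cite[Theorem 2]{LT}. There is an absolute constant $C_2$ such that,
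for every $m\geq1$, one can delete at most $C_2N/\sqrt m$ vertices from a
planar graph with $N$ vertices so that each remaining component has at most
$m$ vertices.

\begin{proof}[Proof of Theorem \ref{T:blocks}]
We choose $X$ to contain the alphabet in which $w$ is written. Every
noncrossing partition has a block $B$ of consecutive positions. Deleting
$w_B$ from $w$ changes the norm by at most $\|w_B\|$. Induction on the
number of blocks gives $\|w\|\leq|w|_M$.

For the other inequality we may assume that $w$ is nonempty and that
$M\geq3$, since $|w|_M\leq\kappa|w|$ in any case. Let $m=\lfloor M/3\rfloor$
and let $\Delta$ be an optimal diagram for $w$. Its faces are the vertices
of a planar graph, two faces being adjacent when they share an edge. By
Proposition \ref{P:linear} and the separator theorem, deleting at most
$C_1C_2|w|/\sqrt m$ faces leaves components with at most $m$ faces each.

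A {\em piece} is either such a component or a single deleted face. An edge
of $\Delta$ is {\em cut} if it separates two different pieces. Every cut
edge borders a deleted face, so there are at most $3C_1C_2|w|/\sqrt m$ cut
edges.

Partition the edges of the circle according to the pieces which they border.
The blocks have size at most $3m\leq M$. Two edges in one block can be
joined by a path running through faces of their piece and avoiding the
vertices of $\Delta$. Paths in different pieces are disjoint, so the
partition is noncrossing.

Let $U$ be a piece and let $B$ be its block. Replace by $1$ the label of
every edge which does not border a face of $U$. The new label of the circle
represents the same element as $w_B$. The faces of $U$ keep their labels. On
any other face, only the cut edges bordering $U$ can have labels different
from $1$. Applying \eqref{Eq:faces} to the relabelled diagram we get
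$$
\|w_B\|\leq\#\{\text{holes in }U\}
+\kappa\cdot\#\{\text{cut edges bordering }U\}.
$$
Summing over the pieces yields
$|w|_M\leq\|w\|+6\kappa C_1C_2|w|/\sqrt m$.
\end{proof}

The next lemma adapts the argument which Jaspars \cite{Ja} gave for free
groups.

\begin{lemma}\label{L:parikh}
For every nonempty word $u$ and every $M\geq1$, the limit
$\tau_M(u)=\lim_n|u^n|_M/n$ exists. It is a rational number which can be
computed from $u$ and $M$.
\end{lemma}

\begin{proof}
The sequence $|u^n|_M$ is subadditive, so the limit exists. Add a new letter
$\sharp$ to $X$. Consider the context-free grammar with one variable $Z$, in
which $Z$ may be erased or replaced by
$$
\sharp^{\,\|x_1\cdots x_m\|}\,x_1Zx_2Z\cdots x_mZ,
\qquad 1\leq m\leq M,\quad x_i\in X.
$$
We can write this grammar down by Theorem \ref{T:main}. A derivation is the
same thing as a word in $X$ with a noncrossing partition into blocks of size
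at most $M$: the first step produces the block containing the first letter.
The number of occurrences of $\sharp$ is the sum of the norms of the blocks.

Intersect this language with the regular language of words which become
powers of $u$ when $\sharp$ is erased. The intersection is context-free. Let
$P$ be the set of pairs $(a,c)$ such that it contains a word with $a$
letters from $X$ and $c$ letters $\sharp$. By Parikh's theorem \cite{Pa},
which is effective, we can write $P$ as a finite union of sets
$$
q_0+\B Nq_1+\dots+\B Nq_t,\qquad q_i\in\B N^2.
$$
Let $\lambda$ be the least ratio $c/a$ among the periods $q_i=(a,c)$ of all
these sets, where $i\geq1$ and $a>0$. The difference $c-\lambda a$ is
bounded below on $P$, so $\tau_M(u)\geq\lambda|u|$. Repeatedly adding a
period of ratio $\lambda$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Let $u$ be a nonempty word representing $g$. Apply Theorem \ref{T:blocks} to
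$u^n$, divide by $n$ and pass to the limit. This gives
$$
\tau(g)\leq\tau_M(u)\leq\tau(g)+\frac{C|u|}{\sqrt M}.
$$
Take an integer $M\geq(C|u|/\varepsilon)^2$ and compute $\tau_M(u)$ by
Lemma \ref{L:parikh}.
\end{proof}

\section{A hard norm on $\B F_2\times\B Z$}\label{S:hard}

In the presence of a central element, a norm can count relators.

\begin{lemma}\label{L:area}
Let $\mathcal R$ be a finite symmetric subset of $\B F_2=\langle a,b\rangle$
containing $1$. Equip $\B F_2\times\B Z$ with the norm associated with
$$
S=\left\{(a^{\pm1},0),\ (b^{\pm1},0)\right\}\cup
\left\{(r,\pm1)\ |\ r\in\mathcal R\right\}.
$$
Let $N\geq0$. Then $\|(w,N)\|=N$ if and only if $w$ is a product of at most
$N$ conjugates of elements of $\mathcal R$.
\end{lemma}

\begin{proof}
A conjugate of an element of $S$ has second coordinate at most one. So a
factorization of $(w,N)$ has at least $N$ factors. It has exactly $N$ if and
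only if all of them are of the form $(xrx^{-1},1)$ with $r\in\mathcal R$.
Since $1\in\mathcal R$, a shorter product can be padded to length $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hard}]
Sapir, Birget and Rips \cite{SBR} constructed a finitely presented group
with NP-complete word problem. By \cite{BORS}, a finitely generated group
with word problem in NP embeds in a finitely presented group with polynomial
Dehn function. Hence there is a finitely presented group $Q$ with NP-hard
word problem and polynomial Dehn function. By \cite{HNN}, $Q$ embeds in a
group with a finite presentation $\langle a,b\,|\,\mathcal R\rangle$. We may
assume that $\mathcal R$ is symmetric and contains $1$.

Given a word $v$ in the generators of $Q$, substitute fixed words in $a$ and
$b$ for these generators and call the result $w$. Each of the finitely many
relators of $Q$ becomes a product of conjugates of elements of $\mathcal R$.
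So there is a polynomial $q$, with nonnegative integer coefficients, such
that if $v=1$ in $Q$ then $w$ is a product of at most $N=q(|v|)$ such
conjugates. If $v\neq1$ in $Q$ then $w$ is not a product of such conjugates
at all. By Lemma \ref{L:area},
$$
v=1\text{ in }Q\quad\Longleftrightarrow\quad\|(w,N)\|=N.
$$
A word representing $(w,N)$ can be written down in time polynomial in $|v|$.
This completes the reduction.
\end{proof}

\end{document}
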